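\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{jheppub}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm d}

\title{Six-point consistency, Chan-Paton factors, and uniqueness of the Veneziano amplitude for arbitrary gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{We remove the planar assumption from the six-point uniqueness argument for the Veneziano amplitude. The setting is tree-level scattering of $\mathcal N=4$ vector multiplets in four dimensions, with scalar parity, an arbitrary compact gauge algebra, and arbitrary invariant color tensors in the higher-derivative interactions. Six-point consistency gives a quadratic equation for the color-dressed four-point function, which we solve at every derivative order. The theory splits into sectors with no four-point scattering between them. In a sector of rank at least two, the amplitude either is a scalar multiple of the Yang-Mills amplitude or carries unitary, orthogonal, or symplectic Chan-Paton factors. A forward dispersion relation with a positive spectral measure and at most one subtraction then leaves only super Yang-Mills and the Veneziano amplitude. Single-trace structure and the open-string gauge groups are therefore consequences, and exceptional algebras admit no four-point correction. The limit of one subtraction is sharp. Sectors of rank one remain unconstrained.}
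\keywords{Scattering Amplitudes, Supersymmetric Gauge Theory, Effective Field Theories, Superstrings and Heterotic Strings}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec:intro}
We show that six-point consistency and forward positivity select the Veneziano amplitude~\cite{Veneziano} without any assumption about color structure. The uniqueness proofs of Refs.~\cite{Sung,HWWZ,Sheng} start from planar color-ordered amplitudes, so single-trace structure is part of their input. Here the gauge algebra $\g$ is any compact Lie algebra, possibly with several simple and abelian factors. Multi-trace terms, couplings between factors, and massless poles in all channels are allowed. We keep $\mathcal N=4$ supersymmetry, $SU(4)$ R symmetry, tree-level factorization, and scalar parity.

For gluons with colors $a_i\in\g$, write
\begin{equation}\label{eq:normalization}
 A_4(1^-,2^-,3^+,4^+)=\langle12\rangle^2[34]^2F(a_1,a_2,a_3,a_4;s,t,u),
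 \qquad F=F^0+f.
\end{equation}
Here $(s,t,u)=(s_{12},s_{13},s_{14})$, $F^0$ is the super Yang-Mills (SYM) term, and $f$ is a power series. Using the invariant inner product $a\cdot b$, define an element $F_X(a,b;x,y)$ of the algebra by
\begin{equation}\label{eq:product}
 F_X(a,b;x,y)\cdot c=F(X,a,b,c;x,y,-x-y).
\end{equation}
Whenever $[X,Y]=0$ and $x_1+x_2+x_3+x_4=0$, the six-point conditions require
\begin{equation}\label{eq:master}
 \sum_{1\le i<j\le4}(x_i+x_j)\,
 F_X(a_i,a_j;x_i,x_j)\cdot F_Y(a_k,a_l;x_k,x_l)=0,
\end{equation}
where $\{k,l\}$ is the complement of $\{i,j\}$. Our first result is the complete solution of this equation.

\paragraph{Infrared classification.}
A function $F$ solves Eq.~\eqref{eq:master} if and only if $\g$ is an orthogonal sum of ideals, called sectors, with two properties. First, $F$ vanishes unless all four colors lie in one sector. Second, each sector has one of the following forms, where $h(x)=1+O(x^2)$ is a real formal series that may differ between sectors.
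\begin{enumerate}
\item[(i)] The sector is $\mathfrak u(N)$, $\mathfrak{so}(2N)$, $\mathfrak{so}(2N+1)$, or $\mathfrak{sp}(N)$, of rank $N\ge2$, with a single coupling $g$. With traces in the defining representation and the sum over permutations of $2,3,4$,
\begin{equation}\label{eq:CP}
\begin{gathered}
 F=\sum_{\pi}\Tr(a_1a_{\pi(2)}a_{\pi(3)}a_{\pi(4)})\,
 F_h(s_{1\pi(2)},s_{1\pi(4)}),\\
 F_h(s,u)=-\frac{g^2}{su}\frac{h(s)h(u)}{h(s+u)},\qquad
 h(x)h(-x)=\frac{\theta x}{\sin\theta x},
\end{gathered}
\end{equation}
where $\theta^2$ is real and nonzero.
\item[(ii)] The sector is simple of rank at least two, and
\begin{equation}\label{eq:scalarmultiple}
 F=h(s)h(t)h(u)\,F^0,\qquad h(x)h(-x)=1.
\end{equation}
\item[(iii)] The sector is $\mathfrak u(1)$ or $\mathfrak{su}(2)$, and $f$ is unrestricted.
\end{enumerate}

\paragraph{Ultraviolet uniqueness.}
Suppose also that the forward limit of $f$ obeys a dispersion relation with a mass gap, a positive spectral measure, and at most one subtraction. Then $F=F^0$ in every sector of type (ii). In every sector of type (i), $F_h$ equals
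\begin{equation}\label{eq:answer}
 F_{\mathrm V}(s,u)=-\frac{g^2}{su}
 \frac{\Gamma(1-s/\mu_1)\Gamma(1-u/\mu_1)}{\Gamma(1-(s+u)/\mu_1)},
 \qquad \mu_1=\frac{\pi}{\theta}>0.
\end{equation}
Any finite number of subtractions can be allowed if $\log|F|\le o(|s|^2)$ at one fixed nonzero momentum transfer. Without that bound, uniqueness fails at two subtractions.

\medskip
In particular, an exceptional factor admits no four-point correction under these assumptions. A factor $\mathfrak{su}(N)$ with $N=3$ or $N\ge5$ admits one only if the theory contains an additional photon that completes it to $\mathfrak u(N)$.

The scalar parity condition and its nonlinear consequences were discovered by Elvang, Herderschee, and Morales~\cite{EHM}. Sung~\cite{Sung} derived an all-order cocycle equation from it and proved uniqueness in a meromorphic class, using partial-wave positivity, an unsubtracted dispersion relation, and one low-order relation as inputs. Huang, Wan, Wang, and Zhou~\cite{HWWZ}, and by a different method Sheng~\cite{Sheng}, obtained the full planar solution $F_h$. They then deduced uniqueness from an unsubtracted positive forward representation alone, using the moment argument of Wan and Zhou~\cite{WanZhou}. Every planar solution extends to all multiplicities~\cite{SungCompletion}. These results concern the single-trace case $\g=\mathfrak u(N)$.

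Our derivation of Eq.~\eqref{eq:master} adapts the coincident-momentum limit of Refs.~\cite{Sung,HWWZ} and the supersymmetric pole subtraction of Ref.~\cite{HWWZ}, where all six channels were used for gravity~\cite{GravitationalParity}. Six-point constraints with more general color structures have also been studied for gauge theories coupled to supergravity~\cite{Heterotic,EYM}. We have not compared with those works in detail and claim no priority for the color-dressed equation itself. The contribution here is its solution for every compact algebra and the resulting uniqueness theorem. The groups in case (i) are those found by Marcus and Sagnotti~\cite{MarcusSagnotti}, who assumed Chan-Paton traces~\cite{PatonChan} and required factorization of open-string amplitudes. We assume neither traces nor strings.

Section~\ref{sec:assumptions} states the conditions, Sec.~\ref{sec:sixpoint} derives Eq.~\eqref{eq:master}, and Sec.~\ref{sec:solution} solves it. Section~\ref{sec:spectrum} adds positivity, and Sec.~\ref{sec:discussion} describes the scope of the result.

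\section{Amplitudes and six-point conditions}\label{sec:assumptions}
\subsection{Kinematics and the four-point function}
Momenta are outgoing, massless, and complex, with $p_i=\lambda_i\widetilde\lambda_i$ and $s_{ij}=\langle ij\rangle[ij]$. Both brackets are two-by-two determinants. The massless states are $\mathcal N=4$ vector multiplets in the adjoint representation of $\g$, with SYM cubic amplitudes.

We complexify $\g$ and extend the inner product bilinearly. It is positive on real elements, by which we mean Hermitian generators. Couplings are absorbed into the Lie bracket. In case (i), $[a,b]=g(ab-ba)$ and $a\cdot b=\Tr(ab)$, where $\Tr$ is the matrix trace for $\mathfrak u(N)$ and half of it otherwise. The SYM term is
\begin{equation}\label{eq:sym}
 F^0=-\frac{s\,a_4\cdot[a_2,[a_3,a_1]]+t\,a_4\cdot[a_3,[a_2,a_1]]}{stu}.
\end{equation}

The correction $f$ is a formal power series whose coefficients are real invariant four-linear forms on $\g$. Convergence is not assumed. The superamplitude is $F$ times a permutation-invariant prefactor. Bose symmetry therefore makes $F$ invariant under permutations of the pairs $(a_2,s)$, $(a_3,t)$, $(a_4,u)$, and under double transpositions of the four colors at fixed $s,t,u$. For the scalars $\phi^{AB}=-\phi^{BA}$ one has~\cite{EHM}
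\begin{equation}\label{eq:fourscalar}
 A_4(\phi^{12},\phi^{12},\phi^{34},\phi^{34})=s^2F.
\end{equation}

\subsection{Six-point supersymmetry, factorization, and scalar parity}
We require a next-to-maximally-helicity-violating superamplitude $\mathcal A_6$ with the following properties at each derivative order.
\begin{enumerate}
\item It obeys the supersymmetry Ward identities and is $SU(4)$ invariant.
\item Its components are rational in the spinors. Their only singularities are simple poles in the fifteen two-particle and ten three-particle channels, with residues given by exchange of the vector multiplets.
\item Its six-scalar components are invariant under $\lambda\leftrightarrow\widetilde\lambda$ at fixed flavor and color labels.
\end{enumerate}
Five-point interactions and six-point contact terms are otherwise arbitrary.

We use the solution of the Ward identities~\cite{EFK} in the following form. Suppose $\lambda$ and $\widetilde\lambda$ have rank two. For $c\in\mathbb C^6$ with $\sum_ic_i\widetilde\lambda_i=0$, let $C$ be the $3\times6$ matrix with columns $C_i=(\lambda_i,c_i)$, and set
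\begin{equation}
 \delta(C)=\prod_{A=1}^4\prod_{r=1}^3\sum_{i=1}^6C_{ri}\eta_i^A.
\end{equation}
Modulo the rows of $\lambda$, the vector $c$ ranges over a plane, and $\delta(C)$ is quartic in it. These objects span the five-dimensional space of invariant solutions. Up to sign, each component of $\delta(C)$ is a product of four minors
\begin{equation}\label{eq:minor}
 (pqr)=\langle pq\rangle c_r+\langle qr\rangle c_p+\langle rp\rangle c_q,
\end{equation}
one for the three legs carrying each R index.

Let $\Delta(C)$ be the determinant of the six symmetric matrices $C_iC_i^{\mathsf T}$, regarded as six-component vectors. It vanishes when the columns lie on a conic, and it is familiar from the Grassmannian description of SYM~\cite{Grassmannian}. With a suitable normalization, the classical conic identity reads
\begin{equation}\label{eq:conic}
 \Delta=\varepsilon_{ijkl}
 \bigl[(ij6)(i5k)(j5l)(6kl)-(ij5)(i6k)(j6l)(5kl)\bigr]
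\end{equation}
for any permutation $ijkl$ of $1234$, of sign $\varepsilon_{ijkl}$. Each leg occurs twice in each product, so both products are six-scalar components. Hence a fixed linear combination $\mathcal E$ of two such components satisfies $\mathcal E[\delta(C)]=\Delta(C)$. Appendix~\ref{app:kinematics} shows that scalar parity implies
\begin{equation}\label{eq:parity}
 \mathcal E[\mathcal A_6]=0.
\end{equation}
This equality of two flavor-conjugate components is the form of parity adopted in Ref.~\cite{HWWZ}. It is the only consequence of the third condition that we use.

\section{The color-dressed equation}\label{sec:sixpoint}
\subsection{A locus with two coincident momenta}
Choose $x_1,\ldots,x_4$ with sum zero, such that all $x_i$ and $x_i+x_j$ are nonzero. Appendix~\ref{app:kinematics} constructs numbers $\xi_i,\zeta_i$ satisfying
\begin{equation}\label{eq:null}
 \sum_ix_i\xi_i=\sum_ix_i\zeta_i=\sum_ix_i\xi_i^2=\sum_ix_i\zeta_i^2=0,
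 \qquad \sum_ix_i\xi_i\zeta_i=-2.
\end{equation}
It also shows that the differences $\xi_{ij}=\xi_i-\xi_j$ and $\zeta_{ij}=\zeta_i-\zeta_j$ obey
\begin{equation}\label{eq:differences}
 x_ix_j\,\xi_{ij}\zeta_{ij}=-(x_i+x_j),\qquad
 \xi_{ij}\zeta_{kl}=-\kappa\,\varepsilon_{ijkl}(x_i+x_j),
\end{equation}
with one constant $\kappa\ne0$. The spinors
\begin{equation}\label{eq:locus}
 \lambda_i=(\xi_i,1),\quad \widetilde\lambda_i=x_i(\zeta_i,1)\quad(i\le4),
 \qquad \lambda_5=\lambda_6=\widetilde\lambda_5=\widetilde\lambda_6=(1,0)
\end{equation}
conserve momentum and give
\begin{equation}
 s_{5i}=s_{6i}=x_i,\qquad s_{ij}=-x_i-x_j,\qquad s_{56i}=2x_i,
 \qquad s_{56}=s_{5ij}=0.
\end{equation}

At this point the allowed vectors are $c=(\mu\zeta_1,\ldots,\mu\zeta_4,\nu,-\nu)$, modulo the rows of $\lambda$. Equation~\eqref{eq:null} gives the linear relation
\begin{equation}
 \nu\sum_{i\le4}x_iC_iC_i^{\mathsf T}
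 +\mu\bigl(C_5C_5^{\mathsf T}-C_6C_6^{\mathsf T}\bigr)=0,
\end{equation}
so $\Delta(C)=0$ for every $c$. Thus $\mathcal E$ annihilates every invariant solution of the Ward identities that is regular at this point.

\subsection{Contributions of the six three-particle poles}
Give legs 5 and 6 commuting colors $X$ and $Y$. The residues at $\langle56\rangle=0$ and $[56]=0$ are proportional to $[X,Y]$ and vanish. The only poles through the point~\eqref{eq:locus} are then the six channels $s_{5ij}=s_{6kl}$.

For nearby momenta, define $c^{ij}$ by $c_6=[kl]$, $c_k=[l6]$, $c_l=[6k]$, with all other entries zero. Its minors are
\begin{equation}\label{eq:minors}
\begin{gathered}
 (ij5)=0,\qquad (6kl)=s_{5ij},\qquad (ij6)=\langle ij\rangle[kl],\\
 (i5k)=\langle i5\rangle[l6],\qquad (j5l)=\langle j5\rangle[6k],\qquad
 (5kl)=\langle5k\rangle[6k]+\langle l5\rangle[l6].
\end{gathered}
\end{equation}
Sewing two four-point superamplitudes across the channel, with internal momentum $P$, gives a multiple of $\delta(C)$ with $c_r=\langle Pr\rangle$ on legs $6,k,l$ and zero elsewhere. This vector is proportional to $c^{ij}$.

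To normalize the residue, put $\phi^{12}$ on legs $i,j,6$ and $\phi^{34}$ on legs $5,k,l$. This component of $\delta(C)$ is $[(ij6)(5kl)]^2$. Only a scalar can be exchanged, so Eq.~\eqref{eq:fourscalar} gives the residue $s_{ij}^2s_{kl}^2G_{ij}$, where
\begin{equation}
 G_{ij}=F_X(a_i,a_j;s_{5i},s_{5j})\cdot F_Y(a_k,a_l;s_{6k},s_{6l}).
\end{equation}
Both statements hold up to a sign common to all channels, which we absorb into $\mathcal A_6$. Therefore
\begin{equation}\label{eq:poles}
 \mathcal A_6=\sum_{i<j}\frac{G_{ij}}{s_{5ij}}\,
 \frac{s_{ij}^2s_{kl}^2}{[(ij6)(5kl)]^2}\,\delta(C^{ij})+\mathcal R,
\end{equation}
where $\mathcal R$ has no polar divisor through the point~\eqref{eq:locus}. The kinematic variety is smooth there, because both spinor matrices have rank two. Hence $\mathcal R$ is regular at the point. It also obeys the Ward identities and is $SU(4)$ invariant, so $\mathcal E[\mathcal R]=0$ there.

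By Eqs.~\eqref{eq:conic} and~\eqref{eq:minors}, $\Delta(C^{ij})$ contains an explicit factor $s_{5ij}$. After it is cancelled, the coefficient of $G_{ij}$ in $\mathcal E[\mathcal A_6]$ on the locus is
\begin{equation}
 \varepsilon_{ijkl}\frac{s_{ij}^2s_{kl}^2\,(i5k)(j5l)}{(ij6)(5kl)^2}
 =-\varepsilon_{ijkl}\frac{(x_i+x_j)^2}{\xi_{ij}\zeta_{kl}}
 =\frac{x_i+x_j}{\kappa}.
\end{equation}
Equation~\eqref{eq:parity} now gives Eq.~\eqref{eq:master}. At each derivative order this is an identity between rational functions of three independent variables, so we may specialize it wherever its terms are regular.

From now on $x_{ij}=x_i+x_j$. Suppressing kinematic arguments and grouping complementary pairs gives
\begin{equation}\label{eq:threeterm}
 \sum_{j=2}^4x_{1j}\bigl[F_X(a_1,a_j)\cdot F_Y(a_k,a_l)-(X\leftrightarrow Y)\bigr]=0.
\end{equation}

\section{Four-point reconstruction for an arbitrary gauge algebra}\label{sec:solution}
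Fix a Cartan subalgebra $\h$, identified with its dual, and take $X,Y\in\h$. Normalize the root vectors by $E_\alpha\cdot E_{-\alpha}=1$. Every real color is conjugate to an element of $\h$. By charge conservation, $F$ is then determined by its restriction $\Phi$ to four Cartan colors and by
\begin{equation}
\begin{aligned}
 W_\alpha(X,H;y,z)&=F(X,H,E_\alpha,E_{-\alpha};-y-z,y,z),\qquad H\in\h,\\
 U(X;x,y,z)&=F(X,E_\alpha,E_\beta,E_\gamma;x,y,z),\qquad \alpha+\beta+\gamma=0.
\end{aligned}
\end{equation}
The SYM term contributes nothing to $\Phi$ and contributes $\alpha(X)\alpha(H)/(yz)$ to $W_\alpha$.

\subsection{Cartan components and the gauge algebra}
The element $F_X(H,K)$ lies in $\h$ when $H$ and $K$ do, so Eq.~\eqref{eq:master} closes on $\Phi$. Appendix~\ref{app:diagonal} proves that every real power-series solution is diagonal:
\begin{equation}\label{eq:diagonal}
 \Phi(a_1,a_2,a_3,a_4;s,t,u)=\sum_i\varphi_i(s,t,u)\prod_{j=1}^4(e_i\cdot a_j).
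\end{equation}
The $e_i$ are real orthonormal vectors, which need not span $\h$. The $\varphi_i$ are nonzero symmetric series.

The Taylor coefficients of the matrices $\Phi(X,H,\cdot,\cdot)$ span the same space as the projectors $e_ie_i^{\mathsf T}$, and these projectors are its only rank-one elements up to scale. The set $\{\pm e_i\}$ is therefore determined by $\Phi$ and is permuted by the Weyl group. If the reflection in a root $\alpha$ moves $e_i$, then $\alpha$ is parallel to the displacement. There are thus three possibilities:
\begin{equation}\label{eq:roots}
 \alpha\perp e_i\ \text{for all }i,\qquad \alpha\parallel e_i,\qquad
 \alpha\parallel e_i\pm e_j.
\end{equation}
In the last case $\varphi_i=\varphi_j$.

Join $i$ to $j$ when a root is parallel to $e_i\pm e_j$. The vectors $e_i$ in a connected component, together with the root spaces of the roots in their span, form an ideal. We take these ideals as sectors. The remaining sectors are the simple and one-dimensional central summands of their orthogonal complement, on which $\Phi=0$. A component with one vertex gives $\mathfrak u(1)$ or $\mathfrak{su}(2)$.

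Consider a component with $N\ge2$ vertices. Choose the signs of the $e_i$ so that the edges of a spanning tree have the form $e_i-e_j$. Their reflections generate all permutations, so every $g(e_i-e_j)$ is a root, with one value $g>0$. If there are no other roots, the sector is $\mathfrak u(N)$. If a root is parallel to $e_i$, integrality makes it $\pm ge_i$ or $\pm2ge_i$, and the sector is $\mathfrak{so}(2N+1)$ or $\mathfrak{sp}(N)$. Otherwise the additional roots are parallel to $e_i+e_j$, and the sector is $\mathfrak{so}(2N)$. The roots along $e_i\pm e_j$ are all Weyl conjugate, and hence of equal length, except for $\mathfrak{so}(4)$. Equality in that case is derived in Sec.~\ref{subsec:CP}.

\subsection{Charged components and decoupling of sectors}\label{subsec:decoupling}
Fix a root $\alpha$ and write $W=W_\alpha$. For the colors $(H,K,E_\alpha,E_{-\alpha})$ with $H,K\in\h$, Eq.~\eqref{eq:threeterm} becomes
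\begin{equation}\label{eq:compton}
\begin{aligned}
 0={}&x_{12}\,W\bigl(Y,\Phi_X(H,K;x_1,x_2);x_3,x_4\bigr)\\
 &+x_{13}\,W(X,H;x_3,-x_{13})\,W(Y,K;x_{13},x_4)\\
 &+x_{14}\,W(X,H;-x_{14},x_4)\,W(Y,K;x_3,x_{14})-(X\leftrightarrow Y).
\end{aligned}
\end{equation}
Let $\hat\alpha=\alpha/|\alpha|$, and let $s_\alpha$ be the Weyl reflection. Bose symmetry and gauge invariance give
\begin{equation}
 W(X,H;y,z)=W(H,X;z,y)=W(s_\alpha X,s_\alpha H;z,y).
\end{equation}
For $Y\perp\alpha$, the series $v_Y(y,z)=W(Y,\hat\alpha;y,z)=-W(\hat\alpha,Y;y,z)$ is therefore antisymmetric in $y,z$. We first show that it vanishes.

Set $X=H=K=\hat\alpha$ in Eq.~\eqref{eq:compton}. Reflection symmetry gives $\Phi_{\hat\alpha}(\hat\alpha,\hat\alpha)\parallel\alpha$ and $\Phi_Y(\hat\alpha,\hat\alpha)\perp\alpha$, so every term is linear in $v$. Let $k$ be the lowest degree occurring in any $v_Y$, and let $v$ be a nonzero term of that degree. At lowest order only the SYM pole multiplies $v$, and setting $x_1=0$ gives
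\begin{equation}
 (y+z)\,v(y,z)=z\,v(z,-z)-y\,v(y,-y).
\end{equation}
Write $v(y,-y)=by^k$. Differentiating in $y$ at $z=-y$ gives $b=-(k+1)b$. Hence $b=0$ and $v=0$, a contradiction.

For $X,H\perp\alpha$, the form $F(X,H,\cdot,\cdot)$ is invariant under the $\mathfrak{su}(2)$ of the root, and so is proportional to the inner product on it. Denoting projection orthogonal to $\alpha$ by a subscript, we obtain
\begin{equation}\label{eq:block}
 W_\alpha(X,H;y,z)=w_\alpha(y,z)\,\alpha(X)\alpha(H)
 +\Phi(X_\perp,H_\perp,\hat\alpha,\hat\alpha;-y-z,y,z),
\end{equation}
with $w_\alpha=w_{-\alpha}$ symmetric in $y,z$.

Gauge invariance also determines $U$. Let $n=[E_\alpha,E_\beta]\cdot E_\gamma$, which is nonzero. Acting with $E_\alpha$ on $F(X,H,E_\beta,E_\gamma)$ gives
\begin{equation}\label{eq:U}
 \alpha(H)\,U(X;x,y,z)=n\bigl[W_{-\gamma}(X,H;y,z)-W_\beta(X,H;y,z)\bigr]
 \quad\text{for }X\perp\alpha.
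\end{equation}
The cyclic images hold as well, and $\alpha^\perp$ and $\beta^\perp$ together span $\h$. Thus $\Phi$ and the $W_\alpha$ determine $F$. By Eqs.~\eqref{eq:diagonal} and~\eqref{eq:block}, these data agree for $F$ and for the sum of its restrictions to the sectors. The sectors therefore decouple.

We need one more consequence of Eq.~\eqref{eq:U}, which uses only gauge invariance. Suppose $W_\alpha=w_\alpha\,\alpha\otimes\alpha$ with $w_\alpha=w_{-\alpha}$ for all roots. Taking $X=H\perp\alpha$ with $\beta(X)\ne0$ gives $w_\beta=w_\gamma$. Two roots that are neither parallel nor orthogonal have a sum or difference that is a root. Hence
\begin{equation}\label{eq:constant}
 w_\alpha\text{ is the same for all roots of a simple ideal.}
\end{equation}

\subsection{Sectors with Chan-Paton factors}\label{subsec:CP}
Take a component with $N\ge2$, with common function $\varphi\ne0$, and a root $\alpha=g(e_1-e_2)$. A root along $e_1+e_2$ is treated by reversing $e_2$. By Eq.~\eqref{eq:block}, $W_\alpha$ is supported on the span of $e_1,e_2$, where
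\begin{equation}
 W(e_1,e_1)=W(e_2,e_2)=A,\qquad W(e_1,e_2)=W(e_2,e_1)=B,\qquad 2(A+B)=\varphi.
\end{equation}
The functions $A(y,z)$ and $B(y,z)$ are symmetric, with SYM terms $g^2/(yz)$ and $-g^2/(yz)$. Set $X=H=e_1$ and $Y=e_2$ in Eq.~\eqref{eq:compton}. The choices $K=e_2$ and $K=e_1$ give
\begin{align}
 0={}&x_{13}\bigl[A(x_3,-x_{13})A(x_{13},x_4)-B(x_3,-x_{13})B(x_{13},x_4)\bigr]
 +(3\leftrightarrow4),\label{eq:first}\\
 0={}&\Bigl\{x_{13}\bigl[A(x_3,-x_{13})B(x_{13},x_4)-B(x_3,-x_{13})A(x_{13},x_4)\bigr]
 +(3\leftrightarrow4)\Bigr\}\nonumber\\
 &+x_{12}\,\varphi(x_1,x_2,-x_{12})\,B(x_3,x_4).\label{eq:second}
\end{align}

Define the odd functions $p_y=yA(y,-y)$ and $q_y=yB(y,-y)$. Their sum $r_y=\frac12y\,\varphi(0,y,-y)$ is regular, and their difference is $m_y=-2g^2/y+O(y)$. At $x_1=0$, with $(x_2,x_3,x_4)=(x,y,z)$, the two equations reduce to
\begin{equation}\label{eq:soft}
 (p_y+p_z)A=(q_y+q_z)B,\qquad (2r_x+p_y+p_z)B=(q_y+q_z)A.
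\end{equation}
Since $B\ne0$, the determinant of this linear system vanishes:
\begin{equation}\label{eq:determinant}
 (m_y+m_z)(r_x+r_y+r_z)=-r_x(r_y+r_z).
\end{equation}
The limit $z\to0$ gives $2g^2[r'(y)-r'(0)]=r(y)^2$. Define $\theta^2$ by $\varphi(0,0,0)=g^2\theta^2$. The unique solution is
\begin{equation}\label{eq:tan}
 r_y=g^2\theta\tan\frac{\theta y}{2}.
\end{equation}
If $\theta=0$, then $q=-p$, and the first equation in~\eqref{eq:soft} gives $A+B=0$. This contradicts $\varphi\ne0$, so $\theta\ne0$.

The tangent addition formula gives $r_x+r_y+r_z=r_xr_yr_z/(g^2\theta)^2$. Equation~\eqref{eq:determinant} then yields $m_y=-g^2\theta\cot(\theta y/2)$. With $\sigma_y=\sin(\theta y)/\theta$, we have
\begin{equation}\label{eq:pq}
 p_y=-g^2\theta\cot\theta y,\qquad q_y=g^2/\sigma_y,
\end{equation}
and Eq.~\eqref{eq:soft} becomes $\sigma_xA=(\sigma_y+\sigma_z)B$. Consequently
\begin{equation}\label{eq:Lambda}
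 B=\sigma_x\Lambda,\qquad A=(\sigma_y+\sigma_z)\Lambda,\qquad
 \Lambda=\frac{\varphi}{2(\sigma_x+\sigma_y+\sigma_z)},
\end{equation}
where $\Lambda$ is totally symmetric in $x,y,z$.

Now insert this form into Eq.~\eqref{eq:first} at general $x_1$. Write $\sigma_i=\sigma_{x_i}$ and $\sigma_{ij}=\sigma_{x_{ij}}$, and use
\begin{equation}\label{eq:ptolemy}
 \sigma_3\sigma_4-\sigma_1\sigma_2=\sigma_{13}\sigma_{14}.
\end{equation}
In terms of $M(y,z)=-yzB(y,z)/g^2$, the first term of Eq.~\eqref{eq:first} is
\begin{equation}
 -\frac{g^4D}{x_1x_3x_4\sigma_2}\,M(x_1,x_3)M(x_{13},x_4),\qquad
 D=\sigma_3-\sigma_4+\sigma_{14}-\sigma_{13}.
\end{equation}
The factor $D$ is odd under $3\leftrightarrow4$. It is nonzero, with leading term $\frac12\theta^2x_1x_2(x_4-x_3)$. We thus recover the cocycle equation of Ref.~\cite{Sung}, for independent arguments:
\begin{equation}\label{eq:cocycle}
 M(x,y)M(x+y,z)=M(x,y+z)M(y,z).
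\end{equation}
Since $M=1$ on both axes, differentiating its logarithm at $z=0$ and integrating gives $M(y,z)=h(y)h(z)/h(y+z)$ with a unique $h=1+O(x^2)$~\cite{WanZhou}. Equation~\eqref{eq:pq} gives $h(y)h(-y)=M(y,-y)=y/\sigma_y$. Hence $B=F_h$ and
\begin{equation}\label{eq:Lambdah}
 \Lambda=-\frac{g^2h(x)h(y)h(z)}{xyz}.
\end{equation}

The first two Taylor coefficients of Eq.~\eqref{eq:tan} recover $g^2$ and $\theta^2$ from $\varphi$, and Eq.~\eqref{eq:Lambda} then recovers $h$. All roots along $e_i\pm e_j$ in the sector therefore share $g$, $\theta$, and $h$. In particular, the two couplings of $\mathfrak{so}(4)$ are equal.

Compare $F$ with the expression~\eqref{eq:CP} built from these data. In $\mathfrak u(2)$, take $e_1,e_2,E_\alpha$ to be the matrix units $E_{11},E_{22},E_{12}$. One ordering contributes to $B$, two to $A$, and all six to $\varphi$, reproducing Eq.~\eqref{eq:Lambda}. For orthogonal and symplectic sectors, the defining representation restricts to $\mathbf2\oplus\bar{\mathbf2}$ plus singlets, and the half trace gives the same result.

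The expression~\eqref{eq:CP} solves Eq.~\eqref{eq:master} by Appendix~\ref{app:verification}, so Eq.~\eqref{eq:block} applies to it too. Its difference from $F$ thus has $\Phi=0$ and $W_\alpha=w_\alpha\,\alpha\otimes\alpha$, with $w_\alpha=0$ for roots along $e_i\pm e_j$. Every simple ideal of the sector contains such a root. By statement~\eqref{eq:constant}, the difference vanishes. This proves case (i).

\subsection{Sectors with vanishing Cartan amplitude}
Consider a simple sector of rank at least two with $\Phi=0$. Equations~\eqref{eq:block} and~\eqref{eq:constant} give $W_\alpha=w\,\alpha\otimes\alpha$ with one symmetric function $w(y,z)=M(y,z)/(yz)$, where $M=1$ on the axes.

Choose roots with $\alpha+\beta+\gamma=0$, and regard $U$ as a linear form on $\h$. Equation~\eqref{eq:U} says that $U=n\,w(y,z)\beta$ on $\alpha^\perp$. Together with its cyclic images, this gives
\begin{equation}\label{eq:wedge}
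 (\alpha\wedge U,\ \beta\wedge U,\ \gamma\wedge U)
 =n\,\bigl(w(y,z),\,w(z,x),\,w(x,y)\bigr)\,\alpha\wedge\beta.
\end{equation}
Apply Eq.~\eqref{eq:threeterm} to the colors $(H,E_{\alpha_2},E_{\alpha_3},E_{\alpha_4})$ with $(\alpha_2,\alpha_3,\alpha_4)=(\alpha,\beta,\gamma)$. Using Eq.~\eqref{eq:wedge} and removing a common factor, we find
\begin{equation}
 \sum_{j=2}^4\alpha_j(H)\,M(x_j,x_k+x_l)\,M(x_k,x_l)=0.
\end{equation}
The only linear relation among the three roots is that their sum vanishes. The three products are therefore equal, which is again Eq.~\eqref{eq:cocycle}. Thus $M=h(y)h(z)/h(y+z)$.

Summing the entries of Eq.~\eqref{eq:wedge} gives $w(y,z)+w(z,x)+w(x,y)=0$. This says that the odd series $x/[h(x)h(-x)]$ is additive, so $h(x)h(-x)=1$ and $M=h(x)h(y)h(z)$. The functions $F$ and $h(s)h(t)h(u)F^0$ now have the same $\Phi$ and $W_\alpha$, and hence coincide. This proves case (ii). Appendix~\ref{app:verification} proves the converse and completes the classification.

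\section{Positivity and the Veneziano amplitude}\label{sec:spectrum}
\subsection{The forward dispersion relation}
The regular forward amplitude is a real symmetric matrix on $\g\otimes\g$,
\begin{equation}
 (a_4\otimes a_3)\cdot\mathsf f(s)\,(a_1\otimes a_2)=f(a_1,a_2,a_3,a_4;s,-s,0).
\end{equation}
We assume that it is the Taylor series of
\begin{equation}\label{eq:dispersion}
 \mathsf f(s)=\mathsf p(s)+\int_{\mu_0}^\infty\left[
 \frac{(s/\mu)^L\,\dd\rho(\mu)}{\mu-s}
 +\frac{(-s/\mu)^L\,\dd\rho^\times(\mu)}{\mu+s}\right].
\end{equation}
Here $\mu_0>0$, and $L\ge0$ counts subtractions. The matrix polynomial $\mathsf p$ has degree less than $L$. The matrix measure $\rho$ satisfies $\int\mu^{-L-1}\dd\rho<\infty$, and $\rho^\times$ is its image under $a_2\leftrightarrow a_3$. We require $\rho$ to be positive semidefinite, as the optical theorem demands for the elastic amplitude~\eqref{eq:fourscalar}. The spectrum may be continuous, and no nonforward partial-wave condition is imposed.

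\subsection{Determination of the spectral measure}
Restrict to one sector of rank at least two. In case (i), $\varphi(s,-s,0)=2g^2\theta\tan(\theta s/2)/s$ is a matrix element of $\mathsf f$. For $\theta^2<0$ it would have poles on the imaginary axis, contradicting Eq.~\eqref{eq:dispersion}. We may therefore take $\theta>0$ and put $\mu_n=n\pi/\theta$.

Let $F_*$ be the amplitude~\eqref{eq:CP} with $h_*(x)=e^{-\gamma_{\mathrm E}x/\mu_1}\Gamma(1-x/\mu_1)$, for which $F_{h_*}=F_{\mathrm V}$. In case (ii), let $h_*=1$ and $F_*=F^0$. In both cases $\Omega=\log(h/h_*)$ is odd and $O(x^3)$, and
\begin{equation}\label{eq:Omega}
 F=F_*\exp\bigl[\Omega(s)+\Omega(t)+\Omega(u)\bigr].
\end{equation}
Near $u=0$, the exponent is $-u\,\Omega'(s)+O(u^2)$. The pole of $F_*$ is $\mathsf C/(su)$, where by Eq.~\eqref{eq:sym}
\begin{equation}
 (a_4\otimes a_3)\cdot\mathsf C\,(a_1\otimes a_2)=[a_1,a_4]\cdot[a_2,a_3].
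\end{equation}
It follows that
\begin{equation}\label{eq:difference}
 \mathsf f(s)-\mathsf f_*(s)=-\frac{\Omega'(s)}{s}\,\mathsf C.
\end{equation}

The matrix $\mathsf f_*$ obeys Eq.~\eqref{eq:dispersion} without subtractions. In case (ii) its measure $\rho_*$ is zero. In case (i), the regular part $f_{\mathrm V}$ of $F_{\mathrm V}$ satisfies
\begin{equation}
 f_{\mathrm V}(s,0)=\sum_{n\ge1}\frac{g^2}{\mu_n(\mu_n-s)},\qquad
 f_{\mathrm V}(s,-s)=\sum_{n\ge1}\frac{2g^2(-1)^{n-1}}{\mu_n^2-s^2}.
\end{equation}
For a color state $\psi=\sum_ia_i\otimes b_i$, summing the six orderings gives
\begin{equation}\label{eq:stringmeasure}
 \psi^\dagger\rho_*\psi=\sum_{n\ge1}\frac{g^2}{\mu_n}\Tr(P_nP_n^\dagger)\,\delta_{\mu_n},
 \qquad P_n=\sum_i\bigl(a_ib_i-(-1)^nb_ia_i\bigr).
\end{equation}
Stieltjes inversion of Eq.~\eqref{eq:difference} on the positive axis now yields
\begin{equation}\label{eq:measure}
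 \rho=\rho_*+\nu\,\mathsf C
\end{equation}
for a real signed measure $\nu$.

To show that $\nu=0$, it suffices to find two states of zero $\rho_*$ weight on which $\mathsf C$ has opposite signs. In case (ii) they exist because $\mathsf C$ is symmetric, traceless, and nonzero. In case (i), use the $\mathfrak u(2)$ subalgebra of Sec.~\ref{subsec:CP}, with Pauli matrices $\tau_A$ and $I=e_1+e_2$:
\begin{equation}
 \psi_+=E_\alpha\otimes E_\alpha,\qquad
 \psi_-=\sum_{A=1}^3\tau_A\otimes\tau_A-3\,I\otimes I.
\end{equation}
In the defining representation $E_\alpha^2=0$ and $\tau_A^2=I^2$, so every $P_n$ vanishes for both states. On the other hand,
\begin{equation}
 \psi_+^\dagger\mathsf C\psi_+=\alpha\cdot\alpha>0,\qquad
 \psi_-^\dagger\mathsf C\psi_-=\sum_{A,B}[\tau_A,\tau_B]\cdot[\tau_A,\tau_B]<0.
\end{equation}
The last sign holds because the commutators are anti-Hermitian.

Positivity of $\rho$ therefore gives both $\nu\ge0$ and $\nu\le0$. Hence $\rho=\rho_*$ for any number of subtractions. By Eq.~\eqref{eq:difference}, $\Omega'(s)/s$ is an odd polynomial of degree less than $L$. For $L\le1$ it vanishes, and $F=F_*$. This proves the ultraviolet uniqueness statement of Sec.~\ref{sec:intro}.

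\subsection{Further subtractions and sharpness}
For $L\ge2$, Eq.~\eqref{eq:Omega} with polynomial $\Omega$ continues $F$ meromorphically. Fix a real $u$ with $0<|u|<\mu_0$, and suppose that every component obeys $\log|F|\le o(|s|^2)$ along each nonreal ray in the $s$ plane.

If $\Omega$ had leading term $bs^k$ with $k\ge3$, the exponent in Eq.~\eqref{eq:Omega} would behave as $-kbu\,s^{k-1}$. Its real part grows like a positive multiple of $|s|^{k-1}$ on some nonreal ray. Along that ray, $F_*$ has a component asymptotic to a power of $s$. This is clear for $F^0$, and follows from Stirling's formula for $B=F_{\mathrm V}$. The bound would be violated, so again $\Omega=0$.

Both thresholds are sharp. For $\g=\mathfrak u(N)$ and $b>0$, consider
\begin{equation}\label{eq:counterexample}
 F_b=e^{-b\,stu}F_*,\qquad \Omega(s)=-\tfrac13bs^3.
\end{equation}
This function has the poles of $F_*$ and satisfies $\mathsf f=\mathsf f_*+bs\,\mathsf C$. It thus obeys Eq.~\eqref{eq:dispersion} with $L=2$, and $\log|F_b|=O(|s|^2)$ at fixed $u$ along nonreal rays. Reference~\cite{SungCompletion} constructs local planar amplitudes with supersymmetry and scalar parity for every real $\theta^2$ and every real odd part of $\log h$. Dressing them with $\mathfrak u(N)$ traces gives a six-point completion of $F_b$.

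Even full partial-wave positivity does not exclude this example. At $s=\mu_n$, with $z=1+2u/\mu_n$, the Veneziano residue is multiplied by $\exp[b\mu_n^3(z^2-1)/4]$. This factor has nonnegative Taylor coefficients in $z$, and multiplication by $z$ preserves nonnegativity of Legendre coefficients. The Veneziano residues have nonnegative Legendre coefficients~\cite{TreeUnitarity}, so those of $F_b$ do too.

\section{Discussion and conclusions}\label{sec:discussion}
The color structure is fixed before any ultraviolet condition is used. Six-point consistency diagonalizes the scattering of Cartan multiplets, and the directions $e_i$ play the role of individual D-branes. The Weyl group must permute them up to sign, which leaves only the classical root systems. The charged components then take the Chan-Paton form at every derivative order, with no independent multi-trace term.

Positivity removes the remaining odd function. In each sector of rank at least two that differs from SYM, the amplitude is determined by $g$, $\mu_1$, and the choice of defining representation. That choice need not be unique: $\mathfrak{so}(5)\simeq\mathfrak{sp}(2)$ has two, and $\mathfrak{so}(8)$ has three related by triality. The resulting four-point functions are those of the open superstring on the disk, whose scalar amplitudes obey the parity condition~\cite{EHM,GravitationalParity}.

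The argument has several limits. Equation~\eqref{eq:master} is empty within a sector of rank one. We show that such sectors decouple at four points, but do not determine their self-interactions. The converse part of the classification concerns Eq.~\eqref{eq:master} only, and we do not construct a six-point amplitude for every $h$ and every $\g$. Loops and additional massless multiplets are excluded. In particular, heterotic amplitudes contain massless gravitational poles, so their exceptional gauge groups do not conflict with the result.

\appendix
\section{Kinematic identities and scalar parity}\label{app:kinematics}
\subsection{Construction of the locus}
Equip $\mathbb C^4$ with the nondegenerate form $\{v,v'\}=\sum_ix_iv_iv_i'$. The vector $\mathbf1=(1,1,1,1)$ is null, so $\mathbf1^\perp/\mathbf1$ is a nondegenerate plane. Choose representatives $\xi,\zeta$ of a null basis with $\{\xi,\zeta\}=-2$. They satisfy Eq.~\eqref{eq:null}, and for $v,v'\in\mathbf1^\perp$,
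\begin{equation}
 \{v,v'\}=-\tfrac12\bigl(\{v,\xi\}\{v',\zeta\}+\{v,\zeta\}\{v',\xi\}\bigr).
\end{equation}
Let $v^{ij}$ have entries $1/x_i$ and $-1/x_j$ in positions $i$ and $j$, and zeros elsewhere. Evaluating $\{v^{ij},v^{ij}\}$ gives the first identity in Eq.~\eqref{eq:differences}. Evaluating $\{v^{ij},v^{kl}\}=0$ gives
\begin{equation}\label{eq:orthogonal}
 \xi_{ij}\zeta_{kl}=-\zeta_{ij}\xi_{kl}.
\end{equation}

The $3\times4$ matrix with rows $\mathbf1,\xi,\zeta$ has rank three and kernel spanned by $(x_i)$. By Cramer's rule its minors are $D_{ijk}=-2\kappa\,\varepsilon_{ijkl}x_l$ for some $\kappa\ne0$. Hence
\begin{equation}
 2\xi_{ij}\zeta_{kl}=\xi_{ij}\zeta_{kl}-\zeta_{ij}\xi_{kl}
 =D_{ijl}-D_{ijk}=2\kappa\,\varepsilon_{ijkl}(x_k+x_l),
\end{equation}
which is the second identity.

\subsection{The parity projection}
For a triple of legs $J$ with complement $\bar J$, the product $Q_J=[(J)(\bar J)]^2$ is a scalar component of $\delta(C)$. On the locus,
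\begin{equation}
 (5ij)=\nu\xi_{ij}-\mu\zeta_{ij},\qquad (6kl)=-\nu\xi_{kl}-\mu\zeta_{kl}.
\end{equation}
These two forms are proportional by Eq.~\eqref{eq:orthogonal}. The six forms $(5ij)$ are pairwise independent, because $D_{ijk}$ and $\xi_{ij}\zeta_{kl}$ are nonzero. Their fourth powers span the binary quartics. The $Q_J$ therefore span the quartics in $c$ on the locus and in a neighborhood of it.

At a generic point of that neighborhood, choose five independent $\delta(C_m)$ and write $\mathcal A_6=\sum_mw_m\delta(C_m)$. After $\lambda\leftrightarrow\widetilde\lambda$, the relevant three-planes are the orthogonal complements, so the amplitude is $\mathcal A_6'=\sum_mw_m'\delta(C_m^\perp)$. For increasing triples, normalize the minors of $C^\perp$ by $(J)^\perp=(-1)^{\sum_{j\in J}j}(\bar J)$. Then $Q_J$ is unchanged, while the two products in
\begin{equation}
 \Delta=(124)(135)(236)(456)-(123)(145)(246)(356)
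\end{equation}
are exchanged. Parity of the components $Q_J$ gives $w_m'=w_m$, and hence $\mathcal E[\mathcal A_6']=-\mathcal E[\mathcal A_6]$. Parity of the two components in $\mathcal E$ gives the opposite sign. This proves Eq.~\eqref{eq:parity}.

\section{Diagonalization of the Cartan amplitude}\label{app:diagonal}
We prove Eq.~\eqref{eq:diagonal} by induction on $\dim\h$. For $\Phi\ne0$, it suffices to find a real unit vector $e$ such that all mixed components vanish. A mixed component has some colors equal to $e$ and the others orthogonal to $e$. For a constant tensor, the statement is the known criterion for orthogonal decomposability~\cite{Odeco}.

\subsection{The leading homogeneous term}
The lowest nonzero part $\Phi^\circ$, of degree $k$, solves Eq.~\eqref{eq:threeterm} by itself. Write
\begin{equation}\label{eq:leading}
 \Phi^\circ_X(H,a;\epsilon,x)=\epsilon^mx^n\,T_{XH}a+O(\epsilon^{m+1}),
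 \qquad T\ne0,\quad m+n=k.
\end{equation}
Bose symmetry makes $\Phi^\circ$ divisible by $(stu)^m$, so $n=0$ only if $k=0$. It also gives
\begin{equation}
 T_{HX}=T_{XH}^{\mathsf T}=(-1)^nT_{XH},\qquad b\cdot T_{XH}a=H\cdot T_{ab}X.
\end{equation}
With $a_1=H$, the coefficient of $x_1^m$ in Eq.~\eqref{eq:threeterm} is
\begin{equation}\label{eq:softcartan}
 \sum_{j=2}^4x_j^{n+1}\bigl[\Phi^\circ(Y,\ldots,T_{XH}a_j,\ldots;x_2,x_3,x_4)
 -(X\leftrightarrow Y)\bigr]=0.
\end{equation}

Next set $a_2=K$ and take the coefficient of $x_2^m$. It shows that $[T_{XH},T_{YK}]$ is symmetric under $X\leftrightarrow Y$. By transposition it is also symmetric under $H\leftrightarrow K$. Performing both exchanges reverses the commutator, which therefore vanishes.

The $T_{XH}$ are thus commuting normal matrices. They have a common eigenbasis, $T_{XH}e_i=t_i(X,H)e_i$. On three basis vectors, Eq.~\eqref{eq:softcartan} reads
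\begin{equation}\label{eq:rankone}
\begin{gathered}
 \omega(X,H)\,\Phi^\circ(Y,e_i,e_j,e_l)=\omega(Y,H)\,\Phi^\circ(X,e_i,e_j,e_l),\\
 \omega=x_2^{n+1}t_i+x_3^{n+1}t_j+x_4^{n+1}t_l.
\end{gathered}
\end{equation}
For $n\ge1$ the three powers in $\omega$ are linearly independent.

Suppose $n$ is odd, and choose $i$ with $t_i\ne0$. Then $\Phi^\circ(\cdot,e_i,e_j,e_l)\ne0$ for some $j,l$, and Eq.~\eqref{eq:rankone} forces $\omega$ to have rank at most one. Since $\omega$ is antisymmetric, it vanishes, contradicting $t_i\ne0$.

Hence $n$ is even, and the basis can be taken real and orthonormal. Symmetry under exchange of the two pairs gives $t_i=\sum_j\tau_{ij}\,e_j\otimes e_j$ with $\tau$ symmetric. If $k=0$, then $\Phi^\circ=T$ is totally symmetric, so $\tau$ is diagonal. Any $e=e_i$ with $\tau_{ii}\ne0$ then has no mixed components in $\Phi^\circ$.

If $k>0$, choose $\tau_{ij}\ne0$, and set $X=H=e_j$ and $Y\perp e_j$ in Eq.~\eqref{eq:rankone}, with first basis vector $e_i$ and the other two arbitrary. Then $\omega(X,H)\ne0$ and $\omega(Y,H)=0$, so $\Phi^\circ(Y,e_i,\cdot,\cdot)=0$. For $i\ne j$, the choice $Y=e_i$ would give $\tau_{ij}=0$. Thus $i=j$, and again $e=e_i$ has no mixed components in $\Phi^\circ$.

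In both cases $\varphi=\Phi^\circ(e,e,e,e)$ is a nonzero symmetric polynomial of degree $k$.

\subsection{Absence of mixing at higher orders}
Suppose that mixed components first occur at degree $k'>k$. Among those of degree $k'$, let $\psi\ne0$ have the largest number $d\in\{1,2,3\}$ of colors equal to $e$. By Bose symmetry, take its first color to be $Y\perp e$. In Eq.~\eqref{eq:master}, set $X=a_1=\cdots=a_{d+1}=e$, and let the remaining colors be those of $\psi$ orthogonal to $e$.

Every product in the equation has a mixed factor. At degree $k+k'+1$, the other factor is an unmixed component of $\Phi^\circ$. A factor with all colors orthogonal to $e$ can occur only for $d=1$. Its partner then has three colors $e$ and vanishes by the choice of $d$. What remains is
\begin{equation}\label{eq:mixing}
 \sum_{1\le i<j\le d+1}x_{ij}\,\varphi(x_i,x_j)\,\psi_{ij}=0.
\end{equation}
Here $\psi_{ij}$ is $\psi$ evaluated on $x_{ij}$ and the two remaining variables, and we omit the dependent third argument of $\varphi$.

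For $d=1$ there is a single term, so $\psi=0$. For $d\ge2$, regard $\psi$ as a symmetric function of the arguments of two legs of color $e$. Write the leading terms as $\varphi(\epsilon,x)\simeq\tau\epsilon^mx^n$ and $\psi(\epsilon,x)\simeq\tau'\epsilon^{m'}x^{n'}$, with $\tau\tau'\ne0$ and $m,n$ now referring to $\varphi$. We expand Eq.~\eqref{eq:mixing} in joint powers of $x_1,x_2$.

For $d=2$, the pair $12$ has joint degree at least $k+m'+1>m+m'$. The pairs $13$ and $23$ give the leading term
\begin{equation}
 \tau\tau'x_3^{n+n'+1}\bigl(x_1^mx_2^{m'}+x_1^{m'}x_2^m\bigr)\ne0,
\end{equation}
a contradiction.

For $d=3$, both polynomials are totally symmetric. Thus $n$ and $n'$ are even, $n'>0$, and $n=0$ only if $k=0$. Each polynomial is even in the midpoint variable, so that $\varphi(\epsilon,w-\epsilon/2)=\tau\epsilon^mw^n+O(\epsilon^{m+2})$, and likewise for $\psi$. Put $x_{3,4}=\pm w-x_{12}/2$. The terms of joint degree $m+m'$ cancel. The next degree, divided by $\tau\tau'w^{n+n'}$, gives
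\begin{equation}
\begin{aligned}
 0={}&x_1^mx_2^{m'}\bigl[(n'+1)x_1-(n+1)x_2\bigr]
 -x_1^{m'}x_2^m\bigl[(n+1)x_1-(n'+1)x_2\bigr]\\
 &+\delta_{k0}\,(-1)^{m'}(x_1+x_2)^{m'+1}.
\end{aligned}
\end{equation}
If $k>0$, setting $x_1=x_2$ gives $n=n'$. The equation then requires $m=m'$, contradicting $k'>k$. If $k=0$ and $m'$ is odd, its right side equals $-2$ at $(x_1,x_2)=(1,0)$. If $k=0$ and $m'$ is even, it equals $2n'+2^{m'+1}$ at $(1,1)$. Every case is contradictory.

Thus $\Phi$ has no mixed components. Its restriction to $e^\perp$ obeys the same equation, which completes the induction.

\section{Verification of the solutions}\label{app:verification}
For the amplitude~\eqref{eq:CP}, one has $F_X(a,b;x,y)=\Lambda\,N_X(a,b)$, with $\Lambda$ as in Eq.~\eqref{eq:Lambdah}, $z=-x-y$, and
\begin{equation}
 N_X(a,b)=\sigma_y(Xab+baX)+\sigma_x(Xba+abX)+\sigma_z(aXb+bXa).
\end{equation}
Each bracket lies in the sector, because the unitary, orthogonal, and symplectic algebras are closed under $abc+cba$. Using $h(x)h(-x)=x/\sigma_x$ and removing a common factor, Eq.~\eqref{eq:master} becomes
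\begin{equation}
 \sum_{i<j}\frac{\Tr\bigl[N_X(a_i,a_j)N_Y(a_k,a_l)\bigr]}{\sigma_{ij}}=0.
\end{equation}
Up to relabeling and the exchange $X\leftrightarrow Y$, three types of trace occur. Their coefficients are
\begin{equation}
\begin{aligned}
 \Tr(Xa_1Ya_2a_3a_4):&\quad -\sigma_3+\sigma_3=0,\\
 \Tr(Xa_1a_2Ya_3a_4):&\quad \frac{\sigma_2\sigma_4-\sigma_1\sigma_3}{\sigma_{12}}-\sigma_{14}=0,\\
 \Tr(XYa_1a_2a_3a_4):&\quad -\frac{\sigma_2\sigma_3}{\sigma_{12}}.
\end{aligned}
\end{equation}
The second line is Eq.~\eqref{eq:ptolemy} after relabeling. The third cancels against the opposite coefficient of $\Tr(YXa_1a_2a_3a_4)$, since $X$ and $Y$ commute.

For case (ii), set $\sigma_x=x$ and use the adjoint representation. Then $N_X(a,b)$ is a sum of double commutators and lies in the sector, so the same calculation applies. In case (iii), commuting colors are proportional, and Eq.~\eqref{eq:threeterm} holds by antisymmetry. For a sum of decoupled sectors, the equation is the sum of the equations for the individual sectors.

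\end{document}
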